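\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Betti}{\mathrm{B}}
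\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\CGr}{\mathsf{CGr}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SO}{SO}

\title[Cycles on Gushel--Mukai varieties by completing the square]
{Algebraic cycles on Gushel--Mukai varieties by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Fu and Moonen on Gushel--Mukai varieties: the generalised Hodge conjecture, the Mumford--Tate and generalised Tate conjectures in even dimension, the description of the integral Chow groups, and the isomorphism between the middle motives of generalised partners or duals. The common source is one quadric bundle over~$\PP^4$, which reduces each question to dimension $3$ or~$4$. We also obtain the integral Hodge conjecture for Gushel--Mukai sixfolds.
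\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The purpose of this paper is to simplify the proofs of the main results of Fu and Moonen~\cite{FM} on Gushel--Mukai (GM) varieties. These are the smooth Fano varieties of dimension $n\in\{3,4,5,6\}$ of the form
\[
X=\CGr(2,V_5)\cap\PP(W)\cap Q,
\]
cut out of the cone over a Grassmannian by a linear space of dimension $n+4$ and a quadric. The first result concerns the conjectures on algebraic cycles.

\begin{theorem*}[Fu--Moonen]
Every complex GM variety satisfies the generalised Hodge conjecture. Those of even dimension also satisfy the Mumford--Tate conjecture and the generalised Tate conjecture.
\end{theorem*}

The second compares GM varieties that are generalised partners or generalised duals. These notions are recalled in Section~\ref{subsec:Lagr}.

\begin{theorem*}[Fu--Moonen]
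Over an algebraically closed field of characteristic~$0$, generalised partners or duals $X$ and $X'$, of dimensions $n$ and~$n'$, satisfy
\[
\frh^n(X)\cong\frh^{n'}(X')\left(\tfrac{n'-n}{2}\right)
\]
as Chow motives with rational coefficients.
\end{theorem*}

These are Theorems \ref{thm:GHC}, \ref{thm:MTC} and~\ref{thm:Motives} below. In Theorem~\ref{thm:Chow} we recover the integral Chow groups computed in \cite[Section~4]{FM}. The same argument carries Perry's integral Hodge conjecture for GM fourfolds over to sixfolds. To our knowledge this last statement is new; Perry had shown that the cokernel of the cycle class map in codimension~$3$ is killed by~$2$, see \cite[Corollary~8.4]{Perry}.

\subsection{}
Our starting point is the identity
\begin{equation}\label{eq:square}
2\langle x,\mu w\rangle+q(w)=q(w+\nu x)-q(\nu x).
\end{equation}
Here $q$ is a non-degenerate equation on~$W$ for the quadric, $\mu\colon W\to\wedge^2V_5$ is the projection from the vertex, and $\nu$ is the adjoint of~$\mu$. If $x$ runs through $\lambda\wedge V_5^\vee$ with $[\lambda]\in\PP(V_5^\vee)$, this form defines a quadric bundle over~$\PP^4$. The left-hand side relates the bundle to the blow-up of $\{q=0\}$ along~$X$. The right-hand side relates it to a $\PP^1$-bundle over a generalised dual of~$X$. It follows that the \emph{integral} Chow motive of $X\times\PP^1$ is the same, up to a twist and Tate summands, for all generalised partners and duals (Theorem~\ref{thm:Key}). One of these has dimension $3$ or~$4$, and there the theorem of Bloch and Srinivas gives what we need.

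\subsection{}
This construction replaces several separate arguments of~\cite{FM}. For the Chow groups and the generalised Hodge conjecture, these are the theorems of Zhou and Laterveer on fivefolds, the study of chains of lines on sixfolds, and the use of rationality, unramified cohomology and Voevodsky's theorem. For the motives, they are homological projective duality, the Fourier--Mukai property of equivalences between Kuznetsov components, and the topological K-theory of dg-categories.

The Mumford--Tate conjecture is obtained in~\cite{FM} from Andr\'e's theorem~\cite{AndreHK} and the dominance of the period maps in dimensions $4$ and~$6$. We use neither. After reducing to fourfolds, we give a direct proof from the monodromy of a Lefschetz pencil, the Kuga--Satake construction, and general theorems on abelian varieties.

\subsection{}
Many of the ingredients are due to others. That dual GM varieties come from projectively dual quadrics was found by Debarre and Kuznetsov, see \cite[Proposition~3.28]{DK1}. Kuznetsov and Perry~\cite{KP} composed such dualities to compare derived categories, and Theorem~\ref{thm:Key} is an elementary motivic counterpart of their result. For hyperbolic reduction of quadric bundles, see \cite{ABB,KS,Kuz}. Its effect in the Grothendieck ring is computed by Kuznetsov and Shinder~\cite{KS}, who also anticipate a motivic version, extending Rost's decomposition of an isotropic quadric. We deduce the version we need from Jiang's formula for the Cayley trick~\cite{Jiang}.

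With rational coefficients, Chow groups of GM fivefolds and sixfolds are treated in \cite{Lat,BL}. The closest geometric result on motives is that of Laterveer, Mazzanti and Vial \cite[Theorem~4]{LMV}. They compare the rational motives of general dual fourfolds, compatibly with the intersection pairings, by resolving a birational map. For dual GM surfaces in the Grothendieck ring, see~\cite{PS}.

Section~\ref{sec:MTC} is a short form of the method of Deligne~\cite{DelK3}, Tankeev~\cite{Tankeev}, Andr\'e~\cite{AndreHK} and Moonen~\cite{Moonen}, and Lemma~\ref{lem:Group} is a variant of Zarhin's description of Hodge groups~\cite{Zarhin}. We claim no novelty for that method.

\subsection{Notation}
The field $K$ is algebraically closed of characteristic~$0$. Projective bundles parametrise lines. Motives are contravariant and $\one(-1)$ is the Lefschetz motive, so that $\Hom(\frh(Z),\frh(Z')(j))=\CH^{\dim Z+j}(Z\times Z')$. A \emph{Tate motive} is a finite direct sum of motives~$\one(i)$. Chow groups and motives have integral coefficients unless we say otherwise.

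\section{Preliminaries on Gushel--Mukai varieties}

\subsection{}\label{subsec:GM}
Let $V_5$ be a $K$-vector space of dimension~$5$, and let $\CGr(2,V_5)\subset\PP(K\oplus\wedge^2V_5)$ be the cone over $\Gr(2,V_5)$. A GM variety~$X$ is a smooth scheme-theoretic intersection $\CGr(2,V_5)\cap\PP(W)\cap Q$ of dimension $n\in\{3,4,5,6\}$, where $\dim W=n+5$ and $Q$ is a quadric. It avoids the vertex, so the projection $\mu\colon W\to\wedge^2V_5$ induces a morphism $\gamma\colon X\to\Gr(2,V_5)$.

The variety $X$ is Fano, hence rationally connected, and it contains a line. Over~$\CC$, its integral cohomology is torsion-free, and $\gamma^*$ is an isomorphism in degrees less than~$n$. By hard Lefschetz, all rational cohomology outside degree~$n$ comes from the Grassmannian. The non-zero Hodge numbers of $H^n(X)$ are the central ones; they are $(10,10)$ for $n$ odd and $(1,22,1)$ for $n$ even. See \cite[Propositions~3.1 and~3.4, Theorem~4.7]{DK2}.

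\subsection{}\label{subsec:Lagr}
The quadratic forms on~$W$ that vanish on~$X$ form a space~$V_6$ of dimension~$6$. For $v\in V_6$ we write $q_v$ both for the quadratic form and for its bilinear form, so $q_v(w)=q_v(w,w)$. A volume form on~$V_5$ identifies $\wedge^3V_5$ with $\wedge^2V_5^\vee$. It also identifies $V_5$ with the hyperplane of Pl\"ucker quadrics $w\mapsto v\wedge\mu w\wedge\mu w$ in~$V_6$. For $v\in V_6\setminus V_5$, put
\begin{equation}\label{eq:A}
A=\bigl\{\xi+v\wedge\mu w \bigm| \xi\in\wedge^3V_5,\ w\in W,\ \langle\xi,\mu(-)\rangle+q_v(w,-)=0\bigr\}.
\end{equation}
This is a Lagrangian subspace of $\wedge^3V_6$ that does not depend on~$v$, and $(V_6,V_5,A)$ is the \emph{Lagrangian data set} of~$X$; see \cite[Theorem~3.6 and its proof]{DK1} or \cite[Section~3]{Deb}.

Two GM varieties $X$ and $X'$ whose dimensions have equal parity are \emph{generalised partners} if $(V_6,A)\cong(V_6',A')$, and \emph{generalised duals} if $(V_6,A)\cong(V_6'^\vee,A'^\perp)$. We drop the word ``generalised'' from now on. We use the following part of the classification of GM varieties; see \cite[Theorems~3.10, 3.16 and~B.2]{DK1}.

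\begin{theorem}[Debarre--Kuznetsov, O'Grady]\label{thm:DK}
A GM variety is determined up to isomorphism by its dimension and its Lagrangian data set, and $A$ contains no non-zero decomposable vector. For $c\in\{1,2\}$ there is a hyperplane $V_5'\subset V_6$ with $\dim(A\cap\wedge^3V_5')=c$, and $(V_6,V_5',A)$ is then the data set of a GM variety of dimension~$5-c$.
\end{theorem}

In particular, every GM variety has a partner of dimension $3$ or~$4$.

\begin{lemma}\label{lem:GM}\leavevmode
\begin{enumerate}
\item\label{GM1} For general $v\in V_6$, the form $q_v$ is non-degenerate.
\item\label{GM2} No non-zero decomposable $x\in\wedge^2V_5^\vee$ vanishes on $\mu(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{GM1} By Bertini's theorem, the general quadric is smooth away from~$X$. At a point of~$X$, the differentials of the Pl\"ucker quadrics span a space of dimension at most~$3$. As $X$ is smooth of codimension~$4$ in~$\PP(W)$, the differential of~$q_v$ is non-zero there for every $v\notin V_5$.

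\ref{GM2} Taking $w=0$ in~\eqref{eq:A}, such an $x$ would give a decomposable vector of~$A$.
\end{proof}

\section{Preliminaries on Chow motives}

\subsection{}
For smooth projective varieties $Z$ and $Z'$ over~$K$ with $\dim Z'-\dim Z=2k$, $k\in\ZZ$, we write $Z\sim Z'$ if there are Tate motives $T$ and $T'$ with
\[
\frh(Z)(-k)\oplus T\cong\frh(Z')\oplus T'.
\]
This is an equivalence relation.

Let $P$ be smooth and projective, let $\sE$ be a vector bundle of rank $r$ on~$P$, and let $R\subset P$ be smooth of codimension~$r$. The projective bundle and blow-up formulas read
\[
\frh(\PP(\sE))\cong\frh(P\times\PP^{r-1}),\qquad
\frh(\Bl_RP)\cong\frh(P)\oplus\bigoplus_{i=1}^{r-1}\frh(R)(-i).
\]
If $r\geq2$ and $R$ is the zero scheme of a section of~$\sE^\vee$, the same section defines a smooth hypersurface $C\subset\PP(\sE)$. The formula for the Cayley trick is
\begin{equation}\label{eq:Cayley}
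\frh(C)\cong\frh(R)(1-r)\oplus\bigoplus_{i=0}^{r-2}\frh(P)(-i);
\end{equation}
see \cite[Theorem~3.1 and its corollary]{Jiang}. It is proved in the same way as the blow-up formula.

\subsection{}
Let $\sN$ and $\sE$ be vector bundles on a projective space~$B$, with $\sN$ of rank $r\geq1$ and $\sE$ of rank greater than~$r$. Consider a quadratic form
\[
\varphi(x,e)=\beta(x,e)+q(e)
\]
on $\sN\oplus\sE$, with $\beta$ bilinear. Let $\sQ\subset\PP(\sN\oplus\sE)$ be its zero scheme. The \emph{hyperbolic reduction} of~$\sQ$ along~$\sN$ is the subscheme $R\subset\PP(\sE)$ given by $\beta(-,e)=0$ and $q(e)=0$.

\begin{lemma}\label{lem:Red}
Assume that $\beta(x,-)\neq0$ for every non-zero vector~$x$ in a fibre of~$\sN$. Then $\sQ$ is smooth of codimension~$1$ if and only if $R$ is smooth of codimension~$r+1$. In that case $\sQ\sim R$.
\end{lemma}

\begin{proof}
Locally on~$B$ there are linear coordinates $(y,z)$ on~$\sE$ with $\beta=\sum_{i=1}^r x_iy_i$. Adding linear forms in $(y,z)$ to the~$x_i$, we get $\varphi=\sum x_iy_i+\bar q(z)$, where the coefficients of~$\bar q$ are functions on~$B$. Then $R=\{y=0,\ \bar q=0\}$. Both smoothness conditions say that $\bar q$ and its total differential have no common zero with $z\neq0$.

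The blow-up of $\PP(\sN\oplus\sE)$ along $\PP(\sN)$ is the bundle $\PP(\sN\oplus\sO(-1))$ over~$\PP(\sE)$. Writing its points over~$[e]$ as $[x,te]$, the strict transform of~$\sQ$ has equation $\beta(x,e)+t\,q(e)=0$. So $\Bl_{\PP(\sN)}\sQ$ is the hypersurface~$C$ attached to the section of $\sN^\vee(1)\oplus\sO(2)$ that defines~$R$. The motives of $\PP(\sN)$ and $\PP(\sE)$ are Tate. The blow-up formula and~\eqref{eq:Cayley} therefore give $\frh(\sQ)\oplus T'\cong\frh(R)(-r)\oplus T$. Finally, $\dim\sQ-\dim R=2r$.
\end{proof}

\subsection{}
We shall apply the following result only in dimensions $3$ and~$4$. See \cite[Proposition~1 and Theorem~1]{BS} and \cite[Theorem~C]{Murre}.

\begin{theorem}[Bloch--Srinivas]\label{thm:BS}
Let $Z$ be a smooth projective rationally connected variety of dimension~$m$ over~$K$.
\begin{enumerate}
\item\label{BS1} There is a smooth projective $D$ of pure dimension $m-1$ such that, with rational coefficients, $\frh(Z)$ is a direct summand both of $\one\oplus\frh(D)(-1)$ and of $\one(-m)\oplus\frh(D)$.
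\item\label{BS2} If $K=\CC$, then $\CH^2(Z)_{\hom}=\CH^2(Z)_{\alg}$, and the Abel--Jacobi map is an isomorphism from this group to the intermediate Jacobian~$J^3(Z)$.
\end{enumerate}
\end{theorem}

Part~\ref{BS1} is the decomposition of the diagonal together with its transpose.

\section{A quadric bundle with two reductions}

\begin{theorem}\label{thm:Key}
If GM varieties $X$ and $X'$ over~$K$ are partners or duals, then $X\times\PP^1\sim X'\times\PP^1$.
\end{theorem}

\subsection{}
Let $X$ be a GM variety of dimension~$n$. By Lemma~\ref{lem:GM}\ref{GM1}, we may choose $v\in V_6\setminus V_5$ such that $q=q_v$ is non-degenerate. Let $Q\subset\PP(W)$ be the corresponding smooth quadric, and define
\[
\nu\colon\wedge^2V_5^\vee\to W\qquad\text{by}\qquad q(\nu x,w)=\langle x,\mu w\rangle.
\]
Write $W=(L\oplus L')\perp W_0$, where $L$ and $L'$ are isotropic and $\epsilon=\dim W_0$ is $0$ for $n$ odd and $1$ for $n$ even. Define
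\[
Y=\bigl\{[t,x]\in\PP(W_0\oplus\wedge^2V_5^\vee)\bigm| x\wedge x=0,\ q(t)=q(\nu x)\bigr\}.
\]

\begin{proposition}\label{prop:Dual}
The scheme $Y$ is a GM variety of dimension $5+\epsilon$, and $X\times\PP^1\sim Y\times\PP^1$. The Lagrangian data set of\, $Y$ is $(V_6^\vee,v^\perp,A^\perp)$.
\end{proposition}

\begin{proof}
On $B=\PP(V_5^\vee)$, let $\sF$ be the bundle of rank~$4$ with fibre $\lambda\wedge V_5^\vee$ at~$[\lambda]$. Let $\sQ\subset\PP(\sF\oplus(W\otimes\sO_B))$ be the zero scheme of the form~\eqref{eq:square}. We reduce it in two ways.

\emph{Reduction along~$\sF$.} By Lemma~\ref{lem:GM}\ref{GM2}, Lemma~\ref{lem:Red} applies to the left-hand side of~\eqref{eq:square}. With $\iota_\lambda$ denoting contraction, the reduction is
\[
R=\bigl\{([\lambda],[w])\in B\times Q\bigm|\iota_\lambda(\mu w)=0\bigr\}.
\]
We claim that $R=\Bl_XQ$. Since $X$ avoids the vertex, $\mu w$ vanishes nowhere on~$Q$. Locally on~$Q$ we may thus assume that the coefficient of $e_1\wedge e_2$ in $\mu w$ is~$1$, for some basis $e_1,\dots,e_5$ of~$V_5$. Then
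\[
\mu w=e_1'\wedge e_2'+p_3\,e_4\wedge e_5+p_4\,e_5\wedge e_3+p_5\,e_3\wedge e_4,
\]
where the vectors $e_i'\in e_i+\langle e_3,e_4,e_5\rangle$ and the scalars~$p_j$ are regular functions of~$[w]$. The equation $\mu w\wedge\mu w=0$ of~$X$ becomes $p_3=p_4=p_5=0$. The equations of~$R$ become
\[
\lambda(e_1')=\lambda(e_2')=0,\qquad \lambda(e_i)\,p_j=\lambda(e_j)\,p_i\quad(3\leq i<j\leq5).
\]
As $X$ is smooth of codimension~$3$ in~$Q$, these define the blow-up. So $R$ is smooth of codimension~$5$ in $B\times\PP(W)$, and $\sQ$ is a smooth hypersurface. The motive of~$Q$ is Tate, and therefore
\[
X\times\PP^1\sim R\sim\sQ.
\]

\emph{Reduction along~$L$.} Use $w+\nu x=l+l'+t\in L\oplus L'\oplus W_0$ as a variable in place of~$w$. The right-hand side of~\eqref{eq:square} is $2q(l,l')+q(t)-q(\nu x)$, and $q$ pairs $L$ perfectly with~$L'$. The reduction along~$L$ is
\[
R'=\bigl\{q(t)=q(\nu x)\bigr\}\subset\PP\bigl((W_0\otimes\sO_B)\oplus\sF\bigr).
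\]
By Lemma~\ref{lem:Red}, it is smooth of dimension $6+\epsilon$, and $\sQ\sim R'$. On $Y$ and on~$R'$ we have $x\neq0$, because $q(t)=0$ forces $t=0$. Moreover, $\PP(\sF)$ is the variety of flags consisting of a line and a plane in~$V_5^\vee$. Hence $R'\to Y$ is the pull-back of the $\PP^1$-bundle $\PP(\sF)\to\Gr(2,V_5^\vee)$. So $Y$ is smooth of dimension $5+\epsilon$, which makes it a GM variety, and $R'\sim Y\times\PP^1$.

\emph{The Lagrangian of\, $Y$.} Give $V_5^\vee$ the dual volume form. Write $V_6^\vee=V_5^\vee\oplus Kv^*$ for the decomposition dual to $V_6=V_5\oplus Kv$, so that $V_5^\vee=v^\perp$. Identify $V_6^\vee$ with the space of quadrics through~$Y$ by letting $v^*$ correspond to $q(t)-q(\nu x)$. Formula~\eqref{eq:A}, applied to $X$ and to~$Y$, gives
\[
A=\{x-v\wedge\mu\nu x\},\qquad A(Y)=\{\mu\nu x'+v^*\wedge x'\},
\]
where $x$ and $x'$ run through $\wedge^2V_5^\vee$. The pairing of two such vectors is
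\[
\langle x,\mu\nu x'\rangle-\langle x',\mu\nu x\rangle=q(\nu x,\nu x')-q(\nu x',\nu x)=0.
\]
Both spaces have dimension~$10$, so $A(Y)=A^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Key}]
If $X$ and $X'$ are partners, identify $(V_6,A)$ with $(V_6',A')$, and apply the proposition to both varieties with the same general vector~$v$. The resulting varieties $Y$ and $Y'$ have the same dimension and the same Lagrangian data set. They are isomorphic by Theorem~\ref{thm:DK}, which settles this case. If $X$ and $X'$ are duals, then $X$ is a partner of the variety~$Y'$ attached to~$X'$, so $X\times\PP^1\sim Y'\times\PP^1\sim X'\times\PP^1$.
\end{proof}

\subsection{}\label{subsec:Z}
In the next three sections, $X$ is a complex GM variety of dimension~$n$. We fix a partner~$Z$ of dimension $m\in\{3,4\}$ and put $k=(n-m)/2$. Theorem~\ref{thm:Key} gives Tate motives $T$ and $T'$ such that
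\begin{equation}\label{eq:Main}
\frh(X)\oplus\frh(X)(-1)\oplus T\;\cong\;\frh(Z)(-k)\oplus\frh(Z)(-k-1)\oplus T'.
\end{equation}

\section{Chow groups with integral coefficients}

\begin{theorem}\label{thm:Chow}
Put $c=\lfloor n/2\rfloor+1$.
\begin{enumerate}
\item\label{Ch1} For $i\neq c$, the cycle class map $\CH^i(X)\to H^{2i}(X,\ZZ)$ is injective.
\item\label{Ch2} If $n$ is odd, then $\CH^c(X)_{\hom}=\CH^c(X)_{\alg}$, and the Abel--Jacobi map is an isomorphism from this group to~$J^n(X)$.
\item\label{Ch3} Every integral Hodge class on~$X$ is algebraic.
\end{enumerate}
\end{theorem}

\begin{proof}
First consider~$Z$. In codimensions $0$, $1$ and~$m$, the cycle class map is bijective because $Z$ is rationally connected. Theorem~\ref{thm:BS}\ref{BS2} gives the rest of \ref{Ch1} and~\ref{Ch2}, since $J^3(Z)=0$ if $m=4$. By Poincar\'e duality, the class of a line generates $H^{2m-2}(Z,\ZZ)$. The remaining case of~\ref{Ch3} is the integral Hodge conjecture in codimension~$2$ on a GM fourfold, which is \cite[Corollary~1.2]{Perry}.

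For a motive~$M$, let $\Phi^i(M)$ be one of the following groups: $\CH^i(M)_{\hom}$; its quotient by $\CH^i(M)_{\alg}$; the kernel or the cokernel of the Abel--Jacobi map in codimension~$i$; the integral Hodge classes of degree~$2i$ modulo the algebraic ones. In each case $\Phi^i$ is an additive functor that vanishes on Tate motives, and $\Phi^i(M(-1))=\Phi^{i-1}(M)$. So \eqref{eq:Main} gives
\[
\Phi^i(X)\oplus\Phi^{i-1}(X)\cong\Phi^{i-k}(Z)\oplus\Phi^{i-k-1}(Z)\qquad\text{for all }i.
\]
If $\Phi^*(Z)$ vanishes, so does $\Phi^*(X)$. If $\Phi^*(Z)$ is concentrated in degree~$j$, then $\Phi^*(X)$ is concentrated in degree $j+k$, because $\Phi^p(X)$ occurs on the left both for $i=p$ and for $i=p+1$. All three assertions thus pass from $Z$ to~$X$.
\end{proof}

\begin{remark}
Together with Section~\ref{subsec:GM}, this gives all the groups listed in \cite[Section~4]{FM}. For $n\geq5$, the group $\CH_1(X)\cong\ZZ$ is generated by any line, and $\CH^2(X)\cong\ZZ^2$ by the pull-backs of the two Schubert classes. For $n$ odd, $\CH^c(X)$ is a split extension of the free group $H^{n+1}(X,\ZZ)$ by~$J^n(X)$. Perry's theorem is used only for~\ref{Ch3} in degree~$n$, and nowhere else in this paper.
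\end{remark}

\section{The generalised Hodge conjecture}

The conjecture predicts that a sub-Hodge structure of $H^j(X,\QQ)$ whose complexification lies in the step~$F^r$ of the Hodge filtration is supported on a closed subset of codimension at least~$r$.

\begin{theorem}\label{thm:GHC}
The generalised Hodge conjecture holds for~$X$. In particular, $H^n(X,\QQ)$ is supported in codimension $k+1=\lfloor(n-1)/2\rfloor$.
\end{theorem}

\begin{proof}
Outside degree~$n$, the cohomology is spanned by algebraic classes. Take $D$ as in Theorem~\ref{thm:BS}\ref{BS1} for~$Z$, and put $D'=D\times\PP^1$. By~\eqref{eq:Main}, with rational coefficients, $\frh(X)$ is a direct summand of the sum of $\frh(D')(-k-1)$ and a Tate motive. Hence $H^n(X,\QQ)$ is spanned by algebraic classes and by the image of $H^{m-2}(D',\QQ)$ under a cycle of dimension $n-k-1$ on $D'\times X$. That image is supported on the projection of the cycle to~$X$. This settles the case $r\leq k+1$.

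Let $r\geq k+2$. As $n\leq2k+4$, a non-zero sub-Hodge structure in~$F^r$ can exist only if $m=4$ and $n=2r$, and it then consists of Hodge classes. Up to algebraic classes, these are images of Hodge classes in $H^2(D',\QQ)$, which are algebraic by the Lefschetz theorem on $(1,1)$-classes.
\end{proof}

\section{The Mumford--Tate and generalised Tate conjectures}\label{sec:MTC}

\subsection{}
Fix a prime~$\ell$, an integer~$i$, and a model of~$X$ over a finitely generated field $F\subset\CC$. Let $G_\ell^0$ be the identity component of the Zariski closure of the Galois group acting on $H^{2i}(X,\QQ_\ell(i))$. It does not change when $F$ is enlarged. Let $G_\Betti$ be the Mumford--Tate group of $H^{2i}(X,\QQ(i))$. The \emph{Mumford--Tate conjecture} is the equality $G_\ell^0=G_\Betti\otimes\QQ_\ell$. The \emph{Tate conjecture} asks that $G_\ell^0$ be reductive and that its invariants be spanned by algebraic classes.

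Let $U\subset H^{2i}(X,\QQ_\ell(i))$ be a $G_\ell^0$-stable subspace. Consider smooth proper models of~$X$ over normal rings of finite type over~$\ZZ[1/\ell]$ for which the Galois group acts through~$G_\ell^0$. One says that $U$ has \emph{Tate coniveau at least~$r$} if, for some such model, the Frobenius eigenvalues on $U(r-i)$ and $U^\vee(r-i)$ at all closed points are algebraic integers. The \emph{generalised Tate conjecture} predicts that $U$ is then supported in codimension~$r$.

\begin{theorem}\label{thm:MTC}
If $n$ is even, these three conjectures hold for~$X$, for all $\ell$ and~$i$.
\end{theorem}

\subsection{}
We need three general facts about abelian varieties, and one lemma.

\begin{theorem}[Deligne, Faltings, Pink]\label{thm:AV}
Let $H$ be the first rational cohomology group of an abelian variety over a finitely generated subfield of\/~$\CC$. Let $\Gamma_\Betti$ be its Mumford--Tate group, and let $\Gamma_\ell$ be the identity component of the Zariski closure of the Galois group in $\GL(H\otimes\QQ_\ell)$.
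\begin{enumerate}
\item\label{AV1} We have $\Gamma_\ell\subset\Gamma_\Betti\otimes\QQ_\ell$.
\item\label{AV2} The group $\Gamma_\ell$ is reductive, and it has the same invariants in $\End(H)\otimes\QQ_\ell$ as $\Gamma_\Betti\otimes\QQ_\ell$.
\item\label{AV3} Over $\overline\QQ_\ell$, the group $\Gamma_\ell$ is generated by cocharacters with weights in $\{0,1\}$.
\end{enumerate}
\end{theorem}

See \cite{DelAH}, \cite[Chapter~VI]{FW} and \cite[Theorem~3.18]{Pink}, respectively. Pink works over number fields. This suffices, because $\Gamma_\ell$ is also the group of a suitable specialisation to a number field; see~\cite{Serre}.

\begin{lemma}\label{lem:Group}
Let $V$ be a non-degenerate quadratic space over~$K$. Let $G\subset\SO(V)$ be a reductive group generated by cocharacters with weights $(1,0,\dots,0,-1)$. Then every $g\in\SO(V)$ that fixes all $G$-invariants in $\wedge^*V$ lies in~$G$.
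\end{lemma}

\begin{proof}
By complete reducibility, $V$ is the orthogonal sum of~$V^G$ and of submodules~$V_j$ of two kinds. Either $V_j=U$ is irreducible, or $V_j=U\oplus U^\vee$ with $U$ and $U^\vee$ irreducible and isotropic. The weights of a cocharacter on~$V_j$ are symmetric about~$0$, so each generating cocharacter acts non-trivially on only one~$V_j$. Hence $G=\prod G_j$ with $G_j\subset\SO(V_j)$.

We claim that $G_j$ is $\SO(U)$ in the first case and $\GL(U)$ in the second. Let $\frs$ be $\mathfrak{so}(U)$ or $\mathfrak{gl}(U)$ accordingly, and let $\frg\subset\frs$ be the Lie algebra of~$G_j$. A generating cocharacter of~$G_j$ grades $U$, $\frg$ and~$\frs$ in degrees $-1,0,1$. After inverting it if necessary, $U^1$ is a line. This line is stable under $\frg^0\oplus\frg^1$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, it generates $U$ under~$\frg^{-1}$, so $\frg^{-1}U^1=U^0$. As $\frs^{-1}\to\Hom(U^1,U^0)$ is bijective, $\frg^{-1}=\frs^{-1}$. The same argument for~$U^\vee$ gives $\frg^1=\frs^1$. Since $\frs$ is generated by $\frs^{\pm1}$ and the derivative of the cocharacter, the claim follows.

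Now $g$ fixes $V^G$ and each line $\det V_j\subset\wedge^*V$ pointwise, so $g\in\prod\SO(V_j)$. For $V_j$ of the second kind, $g$ also commutes with the element of $\mathfrak{so}(V_j)\subset\wedge^2V$ that is $1$ on~$U$ and $-1$ on~$U^\vee$. Its $j$-th component therefore lies in~$\GL(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MTC}]
We begin with the Mumford--Tate conjecture, which is trivial for $2i\neq n$. Take the realisations of~\eqref{eq:Main} in degree~$n$, twisted by~$n/2$. Apart from $H^n(X)(n/2)$ and $H^4(Z)(2)$, all summands are trivial, both as Hodge structures and, for $F$ large, as Galois representations. So we may assume that $X$ is a fourfold. Let $V\subset H^4(X,\QQ(2))$ be the orthogonal complement of the classes from the Grassmannian. It has Hodge numbers $(1,20,1)$. We regard $G_\Betti$ and $G_\ell^0$ as groups acting on $V$ and $V_\ell=V\otimes\QQ_\ell$.

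\emph{Monodromy.} The pairs $(W,Q)$ that define a GM fourfold form an open subset~$S$ of the product of a Grassmannian and a projective space. Let $s\in S$ correspond to~$X$. The family over~$S$ contains the smooth members of a Lefschetz pencil of quadric sections of a smooth hyperplane section of $\Gr(2,V_5)$, and $V$ is transported to their vanishing cohomology. The monodromy group of a Lefschetz pencil on even-dimensional vanishing cohomology is absolutely irreducible, and it is either finite or Zariski dense in the orthogonal group; see \cite[Section~4.4]{WeilII}. A finite group would preserve a definite form, necessarily proportional to the intersection form, whereas the latter is indefinite. So every subgroup of finite index in $\pi_1(S,s)$ acts absolutely irreducibly on~$V$.

\emph{The Kuga--Satake variety.} We apply the Kuga--Satake construction in families \cite[Proposition~5.7]{DelK3}. After replacing $S$ by a connected finite \'etale cover, it gives an abelian scheme $\sA\to S$ such that $H=H^1(\sA_s,\QQ)$ is the Clifford algebra~$C(V)$. The monodromy and the Hodge structure of~$H$ are given by lifts of those of~$V$ to $\GSpin(V)$, acting by left multiplication. (Deligne uses the even Clifford algebra; our $\sA$ is the square of his abelian scheme.) Thus $\Gamma_\Betti\subset\GSpin(V)$, and its image in $\SO(V)$ is~$G_\Betti$.

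Enlarge $F$ so that $S$, $s$ and both families are defined over it, and so that its Galois group acts on $H\otimes\QQ_\ell$ through~$\Gamma_\ell$. The arithmetic fundamental group of~$S$ is generated by the geometric one and the Galois group at~$s$. By Theorem~\ref{thm:AV}\ref{AV1}, it therefore acts on $H\otimes\QQ_\ell$ through $\GSpin(V_\ell)$. It now has two orthogonal representations on~$V_\ell$: the natural one, and the one obtained from~$\sA$. They agree on the geometric fundamental group, which is normal and acts absolutely irreducibly. By Schur's lemma they differ by a character, and by orthogonality this character has values in~$\{\pm1\}$. Hence $G_\ell^0$ is the image of~$\Gamma_\ell$ in $\SO(V_\ell)$. In particular, it is reductive and contained in $G_\Betti\otimes\QQ_\ell$.

\emph{Equality of the groups.} Left multiplication embeds $\wedge^*V\cong C(V)$ in $\End(H)$, equivariantly for $\GSpin(V)$. By Theorem~\ref{thm:AV}\ref{AV2}, the groups $G_\ell^0$ and $G_\Betti\otimes\QQ_\ell$ have the same invariants in~$\wedge^*V_\ell$. A cocharacter of $\GSpin(V)$ with weights $\pm a_1,\dots,\pm a_{11}$ on~$V$ has weights $b+\frac12(\pm a_1\pm\dots\pm a_{11})$ on~$H$, for some constant~$b$. If these lie in $\{0,1\}$, then at most one~$a_j$ is non-zero, and it equals~$\pm1$. By Theorem~\ref{thm:AV}\ref{AV3}, Lemma~\ref{lem:Group} thus applies to~$G_\ell^0$ over~$\overline\QQ_\ell$. It gives $G_\Betti\otimes\QQ_\ell\subset G_\ell^0$, which proves the Mumford--Tate conjecture.

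\emph{The Tate conjectures.} Let $X$ again have dimension $4$ or~$6$. The invariants of $G_\ell^0=G_\Betti\otimes\QQ_\ell$ are spanned by Hodge classes, and these are algebraic by Theorem~\ref{thm:GHC}. This gives the Tate conjecture.

Let $U\neq0$ have Tate coniveau at least~$r$. If $r<i$, all of $H^{2i}(X,\QQ_\ell(i))$ is supported in codimension~$r$, by Theorem~\ref{thm:GHC}. Suppose $r\geq i$. At a closed point with residue field~$\kappa$, the Frobenius eigenvalues on $U(r-i)$ are algebraic integers, all of whose complex absolute values equal $|\kappa|^{i-r}$. So $r=i$, and by Kronecker's theorem the eigenvalues are roots of unity. They have bounded degree over~$\QQ_\ell$, so their orders divide a fixed integer~$N$. By Chebotarev's theorem, $g^N$ is unipotent on~$U$ for every $g\in G_\ell^0$. Hence the tori of~$G_\ell^0$ act trivially on~$U$. They generate this connected reductive group, so $U$ consists of invariants. It therefore lies in the span of the algebraic classes and is supported in codimension~$i$.
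\end{proof}

\begin{remark}
The motivated form of the Mumford--Tate conjecture, noted in~\cite{FM}, follows by Andr\'e's deformation argument. Let $u\colon V\to\End(H)$ be left multiplication. Hodge classes on abelian varieties are motivated \cite[Th\'eor\`eme~0.6.2]{AndreMot}, so $u(V)$ is an Andr\'e motive on every fibre. The monodromy invariants in $\Hom(V,u(V))$ form the line~$\QQ u$, which is a submotive by the theorem of the fixed part. On some fibre, $V$ contains a non-zero algebraic class~$\alpha$; see \cite[Section~7]{DIM}. There the motivic Galois group fixes $\alpha$ and $u(\alpha)$, hence~$u$. A flat section that is motivated on one fibre is motivated on all \cite[Th\'eor\`eme~0.5]{AndreMot}. So the Andr\'e motive of a GM fourfold is abelian, and by~\eqref{eq:Main} so is that of a sixfold. Their motivic Galois groups therefore equal their Mumford--Tate groups.
\end{remark}

\section{The middle motives of partners and duals}

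\subsection{}
We return to the field~$K$. From now on motives have rational coefficients, and cohomology is $\ell$-adic. Let $X$ be a GM variety of dimension~$n$. For $2j<n$, choose cycles $e_a$ and $f_a$, pulled back from the Grassmannian, that give dual bases of $H^{2j}(X)$ and $H^{2n-2j}(X)$. The projectors $\sum_af_a\times e_a$ and their transposes split off a Tate motive from~$\frh(X)$. As in \cite[Section~7]{FM}, the complement is denoted by~$\frh^n(X)$. Its cohomology is~$H^n(X)$.

\begin{theorem}\label{thm:Motives}
If GM varieties $X$ and $X'$ over~$K$, of dimensions $n$ and~$n'$, are partners or duals, then $\frh^n(X)\cong\frh^{n'}(X')\left(\frac{n'-n}{2}\right)$.
\end{theorem}

We have to cancel the factor~$\PP^1$ and the Tate summands in Theorem~\ref{thm:Key}. The morphisms that factor through a Tate motive form an ideal in the category of motives. We say that a statement holds \emph{modulo Tate motives} if it holds in the quotient by this ideal.

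\begin{lemma}\label{lem:Hom}
Let $Z$ be a GM variety of dimension $m\in\{3,4\}$, and let $M=\frh^m(Z)$. For $j\geq1$, every morphism $f\colon M\to M(-j)$ is zero modulo Tate motives.
\end{lemma}

\begin{proof}
The source and target have their cohomology in different degrees, so $f$ is homologically trivial. By Theorem~\ref{thm:BS}\ref{BS1}, modulo Tate motives $f$ factors through a homologically trivial morphism $\frh(D)\to\frh(D)(-j-1)$. This is a cycle of codimension $m-j-2\leq1$ on $D\times D$, so it is zero or lies in $\Pic^0(D\times D)\otimes\QQ$. On each component of $D\times D$, such a class is a sum of pull-backs from the two factors. These are product cycles, and a product cycle factors through a Tate motive.
\end{proof}

\begin{lemma}\label{lem:Cancel}
If two motives $M$ and $N$ are isomorphic modulo Tate motives and have the same Betti numbers, then they are isomorphic.
\end{lemma}

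\begin{proof}
Splitting off a summand~$\one(i)$ lowers the total Betti number. So we can write $M=M_0\oplus T$ and $N=N_0\oplus T'$, where $T$ and $T'$ are Tate and $M_0$ and $N_0$ have no summand~$\one(i)$. Every composition $\one(i)\to M_0\to\one(i')$ is zero, as otherwise it would be an isomorphism. Hence an endomorphism of~$M_0$ that factors through a Tate motive has square zero, and likewise for~$N_0$. Morphisms $M_0\rightleftarrows N_0$ that are mutually inverse modulo Tate motives are therefore isomorphisms. Comparing Betti numbers gives $T\cong T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Motives}]
A partner of~$X$ of dimension $3$ or~$4$ is also a partner or dual of~$X'$. So we may assume $n\leq4$. Put $M=\frh^n(X)$ and $N=\frh^{n'}(X')\left(\frac{n'-n}{2}\right)$, and work modulo Tate motives. Theorem~\ref{thm:Key} gives an isomorphism
\[
M\oplus M(-1)\cong N\oplus N(-1).
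\]
Twisting it, we see that $N(-1)$ is a direct summand of $M(-1)\oplus M(-2)$, and that $N$ is a direct summand of $M(1)\oplus M$. By Lemma~\ref{lem:Hom}, all morphisms $M\to N(-1)$ and $N\to M(-1)$ vanish. The isomorphism and its inverse are thus both triangular, and their components $M\rightleftarrows N$ are mutually inverse. As $M$ and $N$ have the same Betti numbers, Lemma~\ref{lem:Cancel} completes the proof.
\end{proof}

\end{document}
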